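\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Quantum graphs whose capacity is undecidable over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circle of quantum channels with a $28$-dimensional input space is constructed. At a root of unity of order $6n$, the channel transmits a qubit without error in $n$ uses. At a transcendental point, it cannot transmit even one classical bit without error in any number of uses. It follows that positivity of the zero-error capacity, classical or quantum, is undecidable in this one dimension, both for Blum--Shub--Smale machines and for Turing machines with exact access to the entries of the channel. It also follows that no countable family of finite-letter criteria recognizes the channels of zero capacity, and that the quantum graphs of positive capacity cannot be axiomatized in quantum predicate logic. The channels are obtained by inserting phases into a multiplication table from Promislow's group. The Turing decision problem for channels with rational entries is left open.
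\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zero-error communication}

This paper concerns the most basic question about the zero-error capacity of a channel, namely whether it is positive. For an ordinary channel, the answer goes back to Shannon \cite{Shannon}: the capacity is positive if and only if the confusability graph is not complete. Duan, Severini and Winter associated a \emph{quantum graph} to each quantum channel \cite{DSW}, and this quantum graph determines both the zero-error classical capacity $C_0$ and the zero-error quantum capacity $Q_0 \leq C_0$. Kornell later showed that quantum graphs are the models of the usual graph axioms in quantum predicate logic \cite{Kornell}. One may hope that Shannon's criterion has a quantum generalization of the same kind.

The direct generalization is known to fail, because two uses of a quantum channel may transmit a bit when one use does not \cite{Duan}\cite{CCH}. This failure still leaves room for a subtler criterion. For example, it might suffice to inspect a number of uses that depends only on the input dimension, or to evaluate some entropic formula. We show that there is no criterion of either kind, because the answer depends on the arithmetic nature of the entries of the channel. Let $\TT$ be the unit circle in $\CC$.

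\begin{theorem}[also \ref{circle}]\label{intro.circle}
There is a family $(N_t)_{t \in \TT}$ of quantum channels with input space $\CC^{28}$, whose Kraus operators have entries in $\QQ[t]$, with the following properties:
\begin{enumerate}
\item if $t$ is a root of unity of order $6n$, then $N_t^{\otimes n}$ transmits a qubit without error, so $Q_0(N_t) > 0$;
\item if $t$ is transcendental or a root of unity of prime power order, then $C_0(N_t) = 0$.
\end{enumerate}
\end{theorem}

Thus, the channels of positive capacity form a countable dense subset of this circle.

\subsection{Undecidability}

Wolf, Cubitt and P\'erez-Garc\'ia asked which problems of quantum information theory are decidable \cite{WCP}. They observed that questions about a fixed number of copies can typically be settled by quantifier elimination \cite{Tarski}, and they suggested that undecidability might exclude single-letter formulas for asymptotic questions. Theorem \ref{intro.circle} has both consequences for the zero-error capacities.

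An \emph{exact presentation} of a channel is a program that receives a polynomial with integer coefficients and returns its sign at the real and imaginary parts of the entries of the Kraus operators. This is the information that quantifier elimination needs. In particular, equalities between entries are decidable from it, and so is the existence of a code of any given size and length.

\begin{theorem}[also \ref{ominimal}, \ref{BSS}, \ref{exact} and \ref{logic}]\label{intro.undecidable}
The following statements hold for quantum channels with input space $\CC^{28}$ and for each of the capacities $C_0$ and $Q_0$.
\begin{enumerate}
\item The set of channels of zero capacity is not a countable union of sets that are definable in o-minimal expansions of the real field.
\item No Blum--Shub--Smale machine decides whether the capacity is positive.
\item No Turing machine decides this from an exact presentation.
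\item No set of sentences of quantum predicate logic axiomatizes the quantum graphs of positive capacity.
\end{enumerate}
\end{theorem}

Statement (1) covers every condition that is written with a bounded number of copies, auxiliary systems of bounded dimension, quantifiers over states and channels, and entropies, because the real exponential field is o-minimal \cite{Wilkie}. It says that even an infinite sequence of such sufficient conditions misses some channel of zero capacity.

The reductions behind statements (2) and (3) use channels with transcendental entries. We do not prove Turing undecidability for channels that are given by rational or algebraic entries, and that problem remains open. For rational entries, we prove only that both answers occur densely in a single family. It follows that a real-number algorithm that always halts must err on some rational input (Theorem \ref{rational}).

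\subsection{Earlier work}

Duan \cite{Duan} and Cubitt, Chen and Harrow \cite{CCH} discovered the superactivation of zero-error classical capacity, and Cubitt and Smith found two channels with $C_0 = 0$ whose product has $Q_0 > 0$ \cite{CS}. The asymptotic arguments in \cite{CCH} and \cite{CS} show that almost every member of a suitable algebraic family has zero capacity, because each blocklength excludes only a Zariski closed set. We show that the union of these closed sets can fail to be closed. In operator theory, the underlying notion is transitivity, whose behavior under tensor products was studied by Davidson, Marcoux and Radjavi \cite{DMR}.

The closest earlier result is due to Shirokov \cite{Shirokov}. He constructed channels with input space $\CC^4$ that need arbitrarily many uses to transmit a qubit. We borrow his mechanism, in which phases multiply across the tensor factors of a GHZ-type vector. His converse bound applies only while the total phase is small, so it does not decide the asymptotic capacity at any nonzero phase. The new step here is a converse that holds at all blocklengths and that excludes classical codes as well. The block matrices that turn our orthogonality relation into a quantum code are similar in purpose to those of Shirokov and Shulman \cite{SS}.

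Several undecidability results for capacities are recent. The one-shot entanglement-assisted zero-error problem is undecidable, in a restricted form by \cite{BMZ} and in general by \cite{DM}. Xiao has proved that the ordinary quantum capacity is uncomputable when the dimension is part of the input \cite{Xiao}. These results concern other capacities and other input models, and they neither imply Theorem \ref{intro.undecidable} nor follow from it.

\subsection{Group rings}

Two inputs of a channel are perfectly distinguishable when a certain bilinear map vanishes on them. Hence, $C_0 = 0$ says that no tensor power of this bilinear map has zero divisors. We take the bilinear map to be a piece of the multiplication of a group ring, with each entry of the multiplication table weighted by a power of $t$.

Promislow's group contains a finite set whose multiplication table has no entry that occurs only once \cite{Promislow}. This allows the weights to cancel, and the cancellation produces a code. Nevertheless, the group rings of all powers of this group are domains over every field \cite{FS}\cite{Cliff}\cite{KLM}. If some valuation of $\CC$ makes $t$ congruent to $1$, then a code of any length would reduce to a pair of zero divisors in one of these group rings, so no code exists.

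The use of different characteristics to bound different zero-error capacities is familiar from the work of Haemers \cite{Haemers} and Alon \cite{Alon}. Ring theory also has its own form of superactivation: Rowen and Saltman showed that a tensor product of division algebras over an algebraically closed field can have zero divisors \cite{RS}.

\subsection{Conventions}

Hilbert spaces are nonzero and finite-dimensional, and inner products are linear in the second variable. The algebra of operators on $H$ is $L(H)$, and the adjoint of $w$ is $w^\dagger$. For a subspace $W \subseteq L(H)$, we put $W^\dagger = \{w^\dagger \mid w \in W\}$. Tensor factors are reordered without comment. Rings and ring homomorphisms are unital, and logarithms are to base two.

\section{definition}

We recall quantum graphs and their capacities in subsection \ref{graphs}. We quote two theorems on groups in subsection \ref{groups}, and we define our quantum graphs in subsection \ref{weights}.

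\subsection{Quantum graphs and codes}\label{graphs}

A \emph{quantum graph} on a Hilbert space $K$ is a subspace $V \subseteq L(K)$ such that $1 \in V$ and $V^\dagger = V$. The quantum graph of a channel with Kraus operators $k_1, \ldots, k_m$ is the span of the operators $k_i^\dagger k_j$. Every quantum graph arises in this way, and tensor products of channels correspond to tensor products of quantum graphs \cite{Duan}\cite{DSW}.

\begin{definition}
Let $V$ be a quantum graph on $K$.
\begin{enumerate}
\item The number $\alpha(V)$ is the largest size of a family of nonzero vectors $x_i \in K$ such that $\langle x_i | v x_j \rangle = 0$ for all $v \in V$ and all $i \neq j$.
\item The number $\kappa(V)$ is the largest rank of a projection $p$ such that $pVp = \CC p$.
\item The capacities of $V$ are
$$
C_0(V) = \sup_{n \geq 1} \frac{\log \alpha(V^{\otimes n})}{n}, \qquad Q_0(V) = \sup_{n \geq 1} \frac{\log \kappa(V^{\otimes n})}{n}.
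$$
\end{enumerate}
\end{definition}

The condition in (2) is the Knill--Laflamme condition for a quantum error-correcting code \cite{KL}. The zero-error capacities of a channel are those of its quantum graph \cite{DSW}. Clearly, $\kappa(V) \leq \alpha(V)$, and $\kappa(V) \leq \kappa(V \otimes V')$ for every quantum graph $V'$.

\begin{definition}
A subspace $W \subseteq L(K)$ is \emph{transitive} if for all nonzero $x, y \in K$, there exists $w \in W$ such that $\langle y | w x \rangle \neq 0$.
\end{definition}

Thus, $C_0(V) = 0$ if and only if every tensor power of $V$ is transitive.

\subsection{Promislow's set}\label{groups}

Let
$$
P = \langle\, a, b \mid a^{-1} b^2 a = b^{-2},\ b^{-1} a^2 b = a^{-2} \,\rangle.
$$

\begin{theorem}[\cite{Promislow}]\label{Promislow}
The group $P$ is torsion-free and has an abelian subgroup of finite index. It contains a set $S$ of $14$ elements such that each element of $SS$ is equal to $rs$ for at least two pairs $(r,s) \in S \times S$.
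\end{theorem}

\begin{theorem}[{\cite{FS}, \cite{Cliff}; see also \cite[Thm.~1.4]{KLM}}]\label{domain}
Let $G$ be a torsion-free polycyclic-by-finite group, and let $k$ be a field of any characteristic. Then, the group ring $k[G]$ has no zero divisors.
\end{theorem}

Theorem \ref{domain} applies to $P^n$ for every $n$, because this group is finitely generated, torsion-free and virtually abelian. We fix a set $S$ as in Theorem \ref{Promislow}. For each $g \in SS$, the \emph{fiber} of $g$ is
$$
F_g = \{(r,s) \in S \times S \mid rs = g\}.
$$
The fibers partition $S \times S$. Within a fiber, each coordinate determines the other, so $2 \leq |F_g| \leq 14$. In particular, there are at most $98$ fibers.

\subsection{Weights}\label{weights}

Let $H$ be the Hilbert space with orthonormal basis $(\ket r)_{r \in S}$, and let $K = \CC^2 \otimes H \cong \CC^{28}$.

\begin{definition}
A \emph{weight} is a function $c \colon S \times S \to \CC \setminus \{0\}$. For each weight $c$ and each $g \in SS$, we define
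$$
w_g(c) = \sum_{(r,s) \in F_g} c(r,s)\, \ket s \bra r \in L(H).
$$
The span of these operators is denoted by $W(c)$. The \emph{quantum graph of $c$} is
$$
V(c) = \left\{ \begin{pmatrix} z & w_2^\dagger \\ w_1 & z \end{pmatrix} \;\middle|\; z \in L(H),\ w_1, w_2 \in W(c) \right\} \subseteq L(K).
$$
\end{definition}

The subspace $V(c)$ is self-adjoint and contains the identity. No cocycle condition is imposed on $c$. Weights are multiplied pointwise.

\begin{definition}\label{conditions}
A weight $c$ is \emph{balanced} if $\sum_{(r,s) \in F_g} c(r,s) = 0$ for every $g \in SS$.

Weights $c_1, \ldots, c_n$ are \emph{jointly congruent to one} if the subring of $\CC$ that is generated by all the numbers $c_i(r,s)$ and $\overline{c_i(r,s)}$ has a homomorphism to a field that maps each of these numbers to $1$.
\end{definition}

The second condition persists when weights are repeated or omitted.

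\section{computation}

We show that the first condition of Definition \ref{conditions} produces quantum codes and that the second condition excludes classical codes. Both arguments use the following spanning set. Define operators on $\CC^2$ and subspaces of $L(H)$ by
\begin{align*}
T_1 &= \ket 1 \bra 0, & T_0 &= 1, & T_{-1} &= \ket 0 \bra 1, \\
W_1(c) &= W(c), & W_0(c) &= L(H), & W_{-1}(c) &= W(c)^\dagger.
\end{align*}
For weights $c_1, \ldots, c_n$ and for $\delta \in \{-1,0,1\}^n$, write
$$
T_\delta = T_{\delta_1} \otimes \cdots \otimes T_{\delta_n}, \qquad W_\delta = W_{\delta_1}(c_1) \otimes \cdots \otimes W_{\delta_n}(c_n).
$$
Then, $V(c_1) \otimes \cdots \otimes V(c_n)$ is spanned by the operators $T_\delta \otimes w$ with $w \in W_\delta$. Furthermore, for all $u, v \in \{0,1\}^n$,
\begin{equation}\label{shift}\tag{$*$}
\bra v T_\delta \ket u = \begin{cases} 1 & \text{if } v - u = \delta \text{ in } \ZZ^n, \\ 0 & \text{otherwise.} \end{cases}
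\end{equation}

\subsection{Codes}

\begin{theorem}\label{code}
Let $c_1, \ldots, c_n$ be weights whose product is balanced. Then,
$$
\kappa(V(c_1) \otimes \cdots \otimes V(c_n)) \geq 2.
$$
\end{theorem}

\begin{proof}
Let $\xi = \sum_{r \in S} \ket r^{\otimes n}$, and let $x_j = \ket j^{\otimes n} \otimes \xi$ for $j \in \{0,1\}$. The vectors $x_0$ and $x_1$ are orthogonal and have the same norm. It suffices to show that the $2 \times 2$ matrix with entries $\langle x_j | (T_\delta \otimes w) x_k \rangle$ is scalar for all $\delta$ and all $w \in W_\delta$.

If $\delta = 0$, then this matrix is $\langle \xi | w \xi \rangle$ times the identity. If $\delta$ is not constant, then it is zero by equation (\ref{shift}). If $\delta = (1, \ldots, 1)$, then its only possibly nonzero entry is $\langle \xi | w \xi \rangle$. By linearity, we may assume that $w = w_{g_1}(c_1) \otimes \cdots \otimes w_{g_n}(c_n)$, and then
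$$
\langle \xi | w \xi \rangle = \sum_{r, s \in S} \prod_{i=1}^n \bra s w_{g_i}(c_i) \ket r = \sum_{(r,s) \in F_{g_1} \cap \cdots \cap F_{g_n}} c_1(r,s) \cdots c_n(r,s).
$$
The last sum is empty unless $g_1 = \cdots = g_n$, and in that case, it vanishes because the product of the weights is balanced. The case $\delta = (-1, \ldots, -1)$ follows by taking adjoints.
\end{proof}

\subsection{Corners}

The next two lemmas reduce the transitivity of a product of our quantum graphs to the transitivity of products of their off-diagonal corners.

\begin{lemma}\label{full}
Let $K_1$ and $K_2$ be Hilbert spaces. If $W \subseteq L(K_1)$ is transitive, then so is $W \otimes L(K_2)$.
\end{lemma}

\begin{proof}
Expand nonzero vectors as $x = \sum_i x_i \otimes \ket i$ and $y = \sum_j y_j \otimes \ket j$ in an orthonormal basis of $K_2$. Choose $i$ and $j$ such that $x_i \neq 0$ and $y_j \neq 0$. Then, $\langle y | (w \otimes \ket j \bra i) x \rangle = \langle y_j | w x_i \rangle$ is nonzero for some $w \in W$.
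\end{proof}

\begin{lemma}\label{corners}
Let $c_1, \ldots, c_n$ be weights. If $W_\delta$ is transitive for every $\delta \in \{-1,0,1\}^n$, then $V(c_1) \otimes \cdots \otimes V(c_n)$ is transitive.
\end{lemma}

\begin{proof}
Let $x = \sum_u \ket u \otimes x_u$ and $y = \sum_v \ket v \otimes y_v$ be nonzero, where $u$ and $v$ range over $\{0,1\}^n$. Order the group $\ZZ^n$ lexicographically. Let $u_0$ be the least index with $x_{u_0} \neq 0$, let $v_0$ be the greatest index with $y_{v_0} \neq 0$, and let $\delta = v_0 - u_0$. Every other pair $(u,v)$ with $x_u \neq 0$ and $y_v \neq 0$ satisfies $v - u < \delta$. Hence, by equation (\ref{shift}),
$$
\langle y | (T_\delta \otimes w) x \rangle = \langle y_{v_0} | w x_{u_0} \rangle
$$
for all $w \in W_\delta$. The right side is nonzero for some $w$ by assumption.
\end{proof}

\subsection{Valuations}

\begin{proposition}\label{reduction}
Let $c_1, \ldots, c_n$ be weights that are jointly congruent to one. Then, $W_\delta$ is transitive for every $\delta \in \{-1,1\}^n$.
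\end{proposition}

\begin{proof}
Let $R \subseteq \CC$ be the ring in Definition \ref{conditions}, and let $\mathfrak p$ be the kernel of the given homomorphism, which is a prime ideal. By the existence theorem for valuation rings \cite[Thm.~10.2]{Matsumura}, the field $\CC$ has a valuation ring $\mathcal O \supseteq R$ whose maximal ideal $\mathfrak m$ satisfies $\mathfrak m \cap R = \mathfrak p$. Thus, the values of the weights and their complex conjugates all lie in $1 + \mathfrak m$. Let $\pi \colon \mathcal O \to k = \mathcal O / \mathfrak m$ be the quotient map.

Let $G = G_1 \times \cdots \times G_n$, where $G_i$ is $P$ if $\delta_i = 1$ and is the opposite group of $P$ if $\delta_i = -1$. Then, $G$ is isomorphic to $P^n$, and it contains the set $S^n$. For each $g \in (SS)^n$, let $w_g \in W_\delta$ be the tensor product whose $i$th factor is $w_{g_i}(c_i)$ if $\delta_i = 1$ and is $w_{g_i}(c_i)^\dagger$ if $\delta_i = -1$.

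Let $r, s \in S^n$. The number $\bra{s_i} w_{g_i}(c_i) \ket{r_i}$ is $c_i(r_i, s_i)$ if $r_i s_i = g_i$ in $P$, and it is zero otherwise. The number $\bra{s_i} w_{g_i}(c_i)^\dagger \ket{r_i}$ is $\overline{c_i(s_i, r_i)}$ if $s_i r_i = g_i$ in $P$, and it is zero otherwise. Therefore, $\bra s w_g \ket r$ lies in $1 + \mathfrak m$ if $rs = g$ in $G$, and it is zero otherwise.

Now, let $x, y \in H^{\otimes n}$ be nonzero. Write $\lambda_r = \langle r | x \rangle$ and $\mu_s = \langle y | s \rangle$ for $r, s \in S^n$. Dividing $x$ by a nonzero coordinate of least valuation, we may assume that every $\lambda_r$ is in $\mathcal O$ and that some $\lambda_r$ is equal to $1$. Rescaling $y$, we may assume the same of the numbers $\mu_s$. Hence,
$$
\lambda = \sum_{r \in S^n} \pi(\lambda_r)\, r \qquad \text{and} \qquad \mu = \sum_{s \in S^n} \pi(\mu_s)\, s
$$
are nonzero elements of $k[G]$. By Theorem \ref{domain}, some $g \in (SS)^n$ has a nonzero coefficient in $\lambda \mu$. The number $\langle y | w_g x \rangle$ is in $\mathcal O$, and its residue is this coefficient:
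$$
\pi(\langle y | w_g x \rangle) = \sum_{r, s \in S^n} \pi(\mu_s)\, \pi(\bra s w_g \ket r)\, \pi(\lambda_r) = \sum_{rs = g} \pi(\lambda_r)\, \pi(\mu_s) \neq 0.
$$
Therefore, $\langle y | w_g x \rangle \neq 0$.
\end{proof}

The ring $\mathcal O$ need not be invariant under complex conjugation. The proof does not require this, because it normalizes the functional $\bra y$ rather than the vector $y$.

\begin{theorem}\label{zero}
Let $c_1, \ldots, c_n$ be weights that are jointly congruent to one. Then,
$$
C_0(V(c_1) \otimes \cdots \otimes V(c_n)) = 0.
$$
\end{theorem}

\begin{proof}
Let $\delta \in \{-1,0,1\}^n$. The product of the factors of $W_\delta$ with $\delta_i \neq 0$ is transitive by Proposition \ref{reduction}, or trivially so if there are no such factors. Hence, $W_\delta$ is transitive by Lemma \ref{full}. It follows by Lemma \ref{corners} that $V(c_1) \otimes \cdots \otimes V(c_n)$ is transitive. The same argument applies to each tensor power of this quantum graph, because the hypothesis persists when weights are repeated.
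\end{proof}

\section{examples}

We apply Theorems \ref{code} and \ref{zero} to two families of weights. The first family gives the theorems of the introduction. The second family shows the same behavior at rational points.

\subsection{A circle of channels}

Each fiber has at least two elements, so it may be partitioned into blocks of size two and three. Fix such partitions. Define $m \colon S \times S \to \{0, 2, 3, 4\}$ by assigning the values $0, 3$ to the members of each block of size two and the values $0, 2, 4$ to the members of each block of size three. For $t \in \TT$, let $t^m$ be the weight $(r,s) \mapsto t^{m(r,s)}$, and let $V_t = V(t^m)$. The appendix gives a channel $N_t$ whose quantum graph is $V_t$ and whose Kraus operators have entries in $\QQ[t]$.

\begin{theorem}\label{circle}
Let $t \in \TT$.
\begin{enumerate}
\item If $t$ is a root of unity of order $6n$, then $\kappa(V_t^{\otimes n}) \geq 2$, so $Q_0(V_t) \geq 1/n$.
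\item If $t = 1$ or $(t-1)^{-1}$ is not an algebraic integer, then $C_0(V_t) = 0$. This applies whenever $t$ is transcendental or a root of unity of prime power order.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), $\zeta = t^n$ is a primitive sixth root of unity. Hence, $1 + \zeta^3 = 0$ and $1 + \zeta^2 + \zeta^4 = 0$. The weight $(t^m)^n = \zeta^m$ thus sums to zero on every block, so it is balanced, and Theorem \ref{code} applies.

In case (2), we claim that $t - 1$ is not a unit of $\ZZ[t]$. This is clear if $t = 1$. If $t \neq 1$ and $(t-1)^{-1} = \sum_{j=0}^d a_j (t-1)^j$ for some integers $a_j$, then division by $(t-1)^d$ gives a monic integer equation for $(t-1)^{-1}$, contrary to assumption.

Hence, $t - 1$ lies in a maximal ideal of $\ZZ[t]$. The quotient map sends $t$ to $1$, so it extends to $\ZZ[t, t^{-1}]$. Because $\bar t = t^{-1}$, this extension maps every value of $t^m$ and every conjugate of such a value to $1$. Theorem \ref{zero} now gives $C_0(V_t) = 0$.

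Finally, if $t$ has order $p^j$ for a prime $p$ and some $j \geq 1$, then $1 - t$ has norm $p$ over $\QQ$, so its inverse is not an algebraic integer.
\end{proof}

The roots of unity in (1) are dense in $\TT$, because they include the numbers $\exp(2 \pi i (6k+1)/6^j)$ for $j \geq 1$ and $k \in \ZZ$. The roots of unity in (2) are also dense.

\begin{corollary}\label{length}
For each $n$, there are only finitely many $t \in \TT$ such that $\alpha(V_t^{\otimes n}) > 1$. Hence, for each $n$, there is a channel with input space $\CC^{28}$ that cannot transmit a bit without error in $n$ uses but that has $Q_0 > 0$.
\end{corollary}

\begin{proof}
The set of such $t$ is semialgebraic by the Tarski--Seidenberg theorem, and it is countable by Theorem \ref{circle}(2). Therefore, it is finite, and it omits some root of unity whose order is divisible by $6$.
\end{proof}

The corners alone give a similar conclusion in dimension $14$. For transcendental $t$, every tensor power of $W(t^m)$ is transitive by Proposition \ref{reduction}. For $t$ of order $6n$, the $n$th tensor power is not transitive, by the proof of Theorem \ref{code}. In the terminology of \cite{CCH}, the strongly unextendible subspaces of $\CC^{14} \otimes \CC^{14}$ do not form an open set.

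\subsection{Decision procedures}

We identify a channel with the list of the real and imaginary parts of the entries of its Kraus operators, and we consider channels with the same dimensions and the same number of Kraus operators as $N_t$. Thus, $t \mapsto N_t$ is a polynomial map from $\TT$ into a Euclidean space. We use the fact that a subset of $\TT$ that is definable in an o-minimal expansion of the real field is a finite union of points and arcs \cite{vdD}.

\begin{theorem}\label{ominimal}
Let $D_1, D_2, \ldots$ be sets of channels, each definable with parameters in some o-minimal expansion of the real field. If their union contains every channel with $C_0 = 0$, then it contains a channel with $Q_0 > 0$.
\end{theorem}

\begin{proof}
By Theorem \ref{circle}(2), the definable sets $\{t \in \TT \mid N_t \in D_j\}$ cover the transcendental points of $\TT$. One of these sets is therefore infinite, so it contains an open arc. This arc contains a root of unity whose order is divisible by $6$, and Theorem \ref{circle}(1) applies.
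\end{proof}

\begin{corollary}\label{BSS}
A Blum--Shub--Smale machine that halts on every channel with $C_0 = 0$ also halts on some channel with $Q_0 > 0$. In particular, neither $C_0 > 0$ nor $Q_0 > 0$ is decidable by such a machine, even with arbitrary real constants.
\end{corollary}

\begin{proof}
The halting set of such a machine is a countable union of semialgebraic sets \cite{BSS}, so the first claim follows from Theorem \ref{ominimal}. A machine that decided either condition could be modified to halt exactly when that capacity is zero.
\end{proof}

\begin{theorem}\label{exact}
There is an algorithm that takes a Turing machine $e$ and returns an exact presentation of a channel $N_{t(e)}$ such that $Q_0(N_{t(e)}) > 0$ if $e$ halts and $C_0(N_{t(e)}) = 0$ if $e$ does not halt.
\end{theorem}

\begin{proof}
A query about $N_t$ amounts to a request for the sign of $f(\operatorname{Re} t, \operatorname{Im} t)$, where $f$ is a polynomial with rational coefficients. We can decide whether $f$ vanishes on all of $\TT$, and in that case, the answer is $0$. Let $f_1, f_2, \ldots$ be a computable enumeration of the remaining polynomials.

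Each $f_j$ has finitely many zeros on $\TT$, and they are all algebraic. Let $\tau = \exp(i)$, which is computable and is transcendental by Lindemann's theorem. No $f_j$ vanishes at $\tau$, so the sign of each $f_j$ at $\tau$ is computable.

For each $j \geq 1$, there is a root of unity $t_j$ whose order is divisible by $6$ and at which $f_1, \ldots, f_j$ have the same signs as at $\tau$, by density and continuity. We can compute such a $t_j$ by search, because signs at algebraic points are computable.

Define $t(e) = t_j$ if $e$ halts at exactly step $j$, and define $t(e) = \tau$ if $e$ never halts. To find the sign of $f_k$ at $t(e)$, run $e$ for $k$ steps. If it halts at a step $j \leq k$, return the sign of $f_k$ at $t_j$. Otherwise, return the sign of $f_k$ at $\tau$. This is correct because $t(e)$ is then either $\tau$ or $t_j$ for some $j > k$. We obtain an exact presentation of $N_{t(e)}$, computably in $e$, and the capacities are as claimed by Theorem \ref{circle}.
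\end{proof}

\subsection{Quantum predicate logic}

Let $\X$ be the quantum set whose only atom is $K$. A quantum graph $V$ on $K$ corresponds to a relation of arity $(\X, \X^*)$ \cite[Cor.~4.1.6]{Kornell}. By a \emph{graph sentence}, we mean a nonduplicating sentence in the sense of \cite{Kornell}, with variables of sorts $\X$ and $\X^*$, whose relation symbols stand for this relation, for the equality relation $E_\X$ and for their conjugates. Each graph sentence is either true or false in each quantum graph on $K$.

For ordinary graphs, positive capacity is expressed by the single sentence asserting that two vertices are not adjacent. The quantum situation is different, even over the one finite quantum set $\X$.

\begin{theorem}\label{logic}
Let $t \in \TT$ be transcendental. If a graph sentence is true in every quantum graph on $K$ with $Q_0 > 0$, then it is true in $V_t$. Hence, for both $C_0$ and $Q_0$, the quantum graphs on $K$ of positive capacity are not axiomatized by any set of graph sentences, and those of zero capacity are not axiomatized by any finite set of graph sentences.
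\end{theorem}

\begin{proof}
We identify relations with projections on tensor products of copies of $K$ and $K^*$. The projection of $E_\X$ has rational entries, and the projection of the relation that corresponds to $V_z$ is a function of $z \in \TT$ that is definable in the real field without parameters.

The interpretation of a formula is obtained from these projections and their conjugates by finitely many operations of the following kinds \cite[Def.~2.3.2]{Kornell}: tensoring with an identity, permuting tensor factors, forming $1 - p$, forming $p \wedge q$, and forming the largest projection $q$ such that $1 \otimes q \leq p$. Each of these operations is also definable without parameters.

Therefore, for each graph sentence $\phi$, the set $A$ of all $z \in \TT$ such that $\phi$ is true in $V_z$ is semialgebraic over $\QQ$. If $\phi$ is true in every quantum graph with $Q_0 > 0$, then $A$ is dense by Theorem \ref{circle}(1). Its complement is then a finite set of algebraic points, so $t \in A$.

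Since $C_0(V_t) = 0$, no set of graph sentences axiomatizes positive capacity. If finitely many sentences axiomatized zero capacity, then the negation of their conjunction would axiomatize positive capacity.
\end{proof}

\subsection{Rational quantum graphs}

Choose one pair in each fiber $F_g$. Let $b$ be the weight whose value is $1 - |F_g|$ at that pair and $1$ at the other pairs of the fiber. Then, $b$ is balanced, and its values are integers that are not divisible by $17$. Because $3$ is a primitive root modulo $17$, there is a function $\ell \colon S \times S \to \{0, \ldots, 15\}$ such that $b \equiv 3^\ell \pmod{17}$ pointwise. For each real number $t > 0$, let
$$
U_t = V(b\, t^{-\ell}) \otimes V(18^{\ell}) \otimes V(35^{-\ell}).
$$
This is a quantum graph on $K^{\otimes 3}$ that is spanned by matrices with entries in $\QQ[t^{-1}]$.

\begin{theorem}\label{rational}
The rational numbers $t$ with $Q_0(U_t) > 0$ are dense in $(0, \infty)$, and so are the rational numbers $t$ with $C_0(U_t) = 0$. Hence, for either capacity, a Blum--Shub--Smale machine that returns a verdict on positivity for every $U_t$ is wrong for some rational $t$.
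\end{theorem}

\begin{proof}
Let $t = 18^j\, 35^{-k}$ for integers $j, k \geq 1$. Then, $(b\, t^{-\ell}) (18^\ell)^j (35^{-\ell})^k = b$ is balanced. By Theorem \ref{code}, a product of $1 + j + k$ of the factors of $U_t^{\otimes \max(j,k)}$ has $\kappa \geq 2$, and therefore, $Q_0(U_t) > 0$. These numbers $t$ are dense, because $\log 18 / \log 35$ is irrational.

Next, let $t = j/k$ for positive integers $j \equiv 3$ and $k \equiv 1 \pmod{17}$. These numbers are also dense. The three weights that define $U_t$ are then rational, their denominators are prime to $17$, and all of their values reduce to $1$ modulo $17$. Thus, $C_0(U_t) = 0$ by Theorem \ref{zero}.

A machine that halts on every $U_t$ partitions $(0,\infty)$ into countably many semialgebraic sets, on each of which its verdict is constant. One of these sets contains an open interval, and that interval contains rational numbers of both kinds.
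\end{proof}

\appendix

\section*{appendix}

\setcounter{section}{1}

\subsection{Kraus operators}

We construct the channels $N_t$.

\begin{proposition}
There is a family $(N_t)_{t \in \TT}$ of channels with input space $K$ such that the quantum graph of $N_t$ is $V_t$ and each entry of each Kraus operator is either $0$ or $t^j/26$ for a fixed $j \in \{0,2,3,4\}$.
\end{proposition}

\begin{proof}
List the $196$ operators $1 \otimes \ket s \bra r$ and the at most $98$ operators $T_1 \otimes w_g(t^m)$, and pad the list with copies of the identity to obtain $v_1, \ldots, v_{338} \in L(K)$. These operators and their adjoints span $V_t$. Each $v_j$ has at most one nonzero entry in each row and each column, and that entry has modulus one. Hence, $v_j^\dagger v_j$ is a diagonal projection that does not depend on $t$.

Define operators from $K$ to $\CC^{338} \otimes (K \oplus K)$ by
$$
k_{j,0}\, x = \tfrac{1}{26}\, \ket j \otimes (x, 0), \qquad k_{j,1}\, x = \tfrac{1}{26}\, \ket j \otimes (v_j x,\ x - v_j^\dagger v_j x).
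$$
We calculate that
$$
k_{j,0}^\dagger k_{j,0} = k_{j,1}^\dagger k_{j,1} = \tfrac{1}{676}\, 1, \qquad k_{j,0}^\dagger k_{j,1} = \tfrac{1}{676}\, v_j,
$$
and operators with distinct indices $j$ have orthogonal ranges. Therefore, these $676$ operators are the Kraus operators of a channel, and its quantum graph is $V_t$.
\end{proof}

\end{document}
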